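\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}

\title{The signs of the Taylor coefficients of unary theta series at CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Romik asked about the signs of the integers $d(n)=1,1,-1,51,849,\ldots$ that occur in the Taylor expansion of the theta constant $\theta_3$. We prove that each sign has positive lower density, that almost every long block of terms contains both signs, and that there are $\gg H^2$ sign patterns of length $H$. The same holds for the real Taylor coefficients of every unary theta series at every CM point, along every arithmetic progression on which they do not vanish identically. These coefficients are linear combinations of square roots of central $L$-values. All the results are unconditional.
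\end{abstract}

\section{Introduction}

\subsection{The signs of the sequence $(d(n))_{n=0}^\infty$}

Let $\theta_3(x)=\sum_{n\in\Z}e^{-\pi n^2x}$. Romik \cite{romik} showed that the numbers $d(n)$ defined by
\begin{equation}\label{eq:romik}
\frac{1}{\sqrt{1+z}}\,\theta_3\left(\frac{1-z}{1+z}\right)=\theta_3(1)\sum_{n=0}^\infty\frac{d(n)}{(2n)!}\Phi^nz^{2n},\qquad \Phi=\frac{\Gamma(1/4)^8}{128\pi^4},
\end{equation}
are integers. He conjectured congruences for them, and in the fifth of his open problems he asked about their signs, which begin
$$ +\,+\,-\,+\,+\,-\,+\,+\,+\,-\,-\,+\,-\,+\,+\,-\,-\,+\,-\,+\,+\ \cdots. $$
The congruences have since been proved and extended \cite{scherer,wakhare,gmr,km}. In particular every $d(n)$ is odd \cite{scherer}, so none is zero. On the signs, Krattenthaler and M\"uller \cite{km} report that no progress had been made. We prove the following.

\begin{thm}[Signs of $d(n)$]\label{thm:d}
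\leavevmode
\begin{enumerate}
\item[(a)] Each of the sets $\{n:d(n)>0\}$, $\{n:d(n)<0\}$ and $\{n:d(n)d(n+1)<0\}$ has positive lower density.
\item[(b)] The upper density of the set of $n$ for which $d(n),\ldots,d(n+H-1)$ all have the same sign tends to $0$ as $H\to\infty$.
\item[(c)] The sequence $(\sgn d(n))$ contains $\gg H^2$ distinct blocks of length $H$.
\end{enumerate}
The same statements hold for the subsequence of $(d(n))$ along any arithmetic progression.
\end{thm}

An automatic sequence has only $O(H)$ blocks of length $H$ \cite{cobham}. So, unlike the residues of $d(n)$, the signs are not eventually periodic, and are not even generated by a finite automaton. We expect each sign to have density exactly $1/2$, but we do not prove this.

\subsection{Unary theta series at an arbitrary CM point}

Theorem~\ref{thm:d} is one case of a general phenomenon. Let $\nu\in\{0,1\}$, let $\varphi:\Z\to\R$ be periodic with $\varphi(-n)=(-1)^\nu\varphi(n)$, and put
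$$ \theta_\varphi(x)=\sum_{n\in\Z}\varphi(n)\,n^\nu e^{-\pi n^2x}. $$
Let $x_0>0$ satisfy $x_0^2\in\Q$. The Taylor coefficients $c(m)$ of $\theta_\varphi$ at $x_0$ are defined by
\begin{equation}\label{eq:c}
(1+z)^{-\nu-1/2}\,\theta_\varphi\left(x_0\frac{1-z}{1+z}\right)=\sum_{m=0}^\infty c(m)z^m\qquad(|z|<1).
\end{equation}

\begin{thm}[Signs of Taylor coefficients at CM points]\label{thm:main}
Let $0\le m_0<\ell$, and suppose that the sequence $s(n)=\sgn c(m_0+\ell n)$ is not identically zero. Then:
\begin{enumerate}
\item[(a)] Each of the values $+1$ and $-1$ is taken on a set of positive lower density, and the nonzero terms among $s(0),\ldots,s(N)$ change sign $\gg N$ times for large $N$.
\item[(b)] The upper density of the set of $n$ for which $s(n),\ldots,s(n+H-1)$ does not contain both $+1$ and $-1$ tends to $0$ as $H\to\infty$.
\item[(c)] There are $\gg H^2$ words of length $H$ that occur in $(s(n))$ with positive upper density.
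\end{enumerate}
\end{thm}

Nothing is lost by taking $\varphi$ real and the center on the imaginary axis. Consider $\sum\varphi(n)n^\nu e^{\pi in^2\tau}$, with complex periodic $\varphi$, at a CM point $\tau=u+ix_0$. Since $u$ is rational, the factor $e^{\pi iun^2}$ is periodic and can be absorbed into $\varphi$. The real and imaginary parts of the Taylor coefficients then come from the real and imaginary parts of the new $\varphi$. Thus Theorem~\ref{thm:main} applies to $\theta_2$, $\theta_3$, $\theta_4$, $\eta$ and $\eta^3$ at all CM points.

\subsection{Square roots of $L$-values and connections to previous work}

Formulas of Rodriguez Villegas and Zagier \cite{rvz} and of Yang \cite{yang} express $c(m)$ as a linear combination of boundedly many square roots of central values of Hecke $L$-functions. For $d(n)$ a single square root occurs. The $L$-value determines the size of such a number and says nothing about its sign. Earlier work on Taylor coefficients has concentrated on congruences and non-vanishing; see also \cite{or}.

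The closest results known to us concern another family of square roots of central values, the Fourier coefficients of half-integral weight Hecke cusp forms at fundamental discriminants up to $X$. Lester and Radziwi\l\l\ \cite{lr} proved that these change sign $\gg X$ times under the Generalized Riemann Hypothesis, and $\gg X^{1-\varepsilon}$ times unconditionally. Theorem~\ref{thm:main}(a) is an unconditional analogue of the first result. Part~(b) is an analogue of Selberg's theorem \cite{selberg42} on sign changes of Hardy's function in almost all short intervals.

Our overall plan comes from \cite{selberg42,mr,lr}. We multiply the coefficients by a nonnegative mollifier and compare the sum over a block with the sum of the absolute values. The main difficulty is a sharp bound for the mollified fourth moment, which corresponds to a mollified second moment of Hecke $L$-functions in the angular aspect. Unmollified moments of such families are studied in \cite{cs,ji,gao}. For the Gaussian family of \cite{ji}, the twisted second moment is left there as a conjecture. We avoid approximate functional equations altogether. We write the fourth moment as an integral over a large hyperbolic circle, in the spirit of Reznikov \cite{reznikov}, and bound it by matrix coefficients of the Weil representation.

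Three further ideas are borrowed. The mollifier is cut into blocks of primes as in the Brun--Hooley sieve \cite{fh} and in \cite{rs}. We treat linear combinations by arranging that one term dominates, an idea of Bombieri and Hejhal \cite{bh}. The passage from correlations to a count of sign patterns is familiar from work on the Liouville function \cite{mcnamara}.

\subsection{Structure of the paper}

Section~\ref{sec:hermite} rewrites $c(m)$ as a sum of values of a Hermite function and describes the symmetries of such sums. Section~\ref{sec:deduction} states two propositions and deduces both theorems from them. The propositions are proved in Sections~\ref{sec:moments} and~\ref{sec:weight}. Section~\ref{sec:open} collects the questions that remain.

We write $e(x)=e^{2\pi ix}$. Implied constants may depend on $\varphi$, $x_0$, $\ell$ and $m_0$.

\section{Hermite sums and the action of a torus}\label{sec:hermite}

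Let $H_j$ be the Hermite polynomials, and let
$$ h_j(x)=(2x_0)^{1/4}(2^jj!)^{-1/2}H_j(\sqrt{2\pi x_0}\,x)e^{-\pi x_0x^2}. $$
These functions form an orthonormal basis of $L^2(\R)$. Let $\A_f$ be the ring of finite adeles of $\Q$. For $f$ in the Schwartz space $\mathcal S(\A_f)$, put
$$ a_f(j)=\sum_{x\in\Q}f(x)h_j(x). $$
We regard $\varphi$ as an element of $\mathcal S(\A_f)$ supported on $\widehat\Z$, and write $a(j)=a_\varphi(j)$. The classical identity
$$ \sum_{m=0}^\infty H_{2m+\nu}(X)\frac{(z/4)^m}{m!}=(2X)^\nu(1+z)^{-\nu-1/2}\exp\left(\frac{zX^2}{1+z}\right) $$
shows that $c(m)$ is a positive multiple of $a(2m+\nu)$, as in \cite[Sec.~5]{romik}. So we must study the signs of $a(j)$ for $j\equiv j_0\pmod{2\ell}$, where $j_0=2m_0+\nu$.

\subsection{The Weil representation}

Let $K=\Q(ix_0)$, and identify $\Q^2$ with $K$ by $(\alpha,\beta)\mapsto\lambda=\beta-ix_0\alpha$. Multiplication embeds the norm one torus $T$ of $K$ in $\SL_2$. Its group of rational points is $K^1=\{t\in K:|t|=1\}$.

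We use the following standard facts \cite{kudla,yang}. The metaplectic cover splits over $T(\A)$, compatibly with its splitting over the rational points. So $T(\A)$ acts on $\mathcal S(\A)$, and $K^1$ preserves summation over $\Q$. The group $T(\R)$ acts on $h_j$ by $t^{\pm j+j_1}$, for a fixed sign and a fixed integer $j_1$. Twist by a character of $T(\Q)\backslash T(\A)$ to remove $j_1$, and compose with inversion if necessary. This gives a smooth unitary representation $\omega=\otimes_p\omega_p$ of $T(\A_f)$ on $\mathcal S(\A_f)$ with
\begin{equation}\label{eq:twist}
a_{\omega(t)f}(j)=t^j\,a_f(j)\qquad(t\in K^1).
\end{equation}

Let $\mu=\{t\in K^1:t^{2\ell}=1\}$, a finite cyclic group containing $-1$. We replace $\varphi$ by $|\mu|^{-1}\sum_{t\in\mu}t^{-j_0}\omega(t)\varphi$. By \eqref{eq:twist} this leaves $a(j)$ unchanged for $j\equiv j_0\pmod{|\mu|}$, and makes it zero for all other $j$. From now on, $\varphi$ is a nonzero element of $\mathcal S(\A_f)$ such that every $a(j)$ is real and
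\begin{equation}\label{eq:eigen}
\omega(t)\varphi=t^{j_0}\varphi\qquad(t\in\mu).
\end{equation}

Fix a sufficiently large finite set $S_0$ of primes, containing $2$ and $3$. For $p\notin S_0$, the component of $\varphi$ at $p$ is $\mathbf 1_{\Z_p}$, and it is fixed by the maximal compact subgroup $T_p^0$ of $T(\Q_p)$. Choose a compact open subgroup $U=U_0\times\prod_{p\notin S_0}T_p^0$ that fixes $\varphi$ and satisfies $U\cap K^1=\{1\}$. Let $\PP$ be the set of primes outside $S_0$ that split in $K$. Then
$$ A:=T(\A_f)/U=A_0\times A', $$
where $A_0$ is the contribution of $S_0$, and $A'$ is free abelian on generators $\varpi_p$, $p\in\PP$. The group $K^1$ is a subgroup of finite index in $A$.

At a split prime, $T(\Q_p)\cong\Q_p^\times$, and $\omega_p$ is equivalent to the action $f(x)\mapsto|u|_p^{1/2}f(ux)$ twisted by a unitary character. For $p\in\PP$ the equivalence preserves $\mathbf 1_{\Z_p}$. At a nonsplit prime, $T(\Q_p)$ is compact. Therefore the matrix coefficient $\gamma(t)=\langle\omega(t)\varphi,\varphi\rangle$ satisfies
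\begin{equation}\label{eq:gamma}
\gamma\Big(t_0\prod_p\varpi_p^{n_p}\Big)=\gamma(t_0)\prod_pu_p^{n_p}p^{-|n_p|/2}\quad(t_0\in A_0),\qquad\sum_{t_0\in A_0}|\gamma(t_0)|^2<\infty,
\end{equation}
for certain constants $u_p$ of modulus $1$.

\subsection{A generating function for products}

Let $e_f$ be the finite part of the character of $\A/\Q$ whose archimedean part is $e(x)$. For $f,f'\in\mathcal S(\A_f)$, put
$$ \Psi_{f,f'}(\alpha,\beta)=\int_{\A_f}f(x-\alpha/2)\overline{f'(x+\alpha/2)}\,e_f(\beta x)\,dx. $$
This is a matrix coefficient of the Heisenberg group, and $\Psi_{f,f'}(0)=\langle f,f'\rangle$. By the defining property of the Weil representation, applying $\omega(u)$ to both $f$ and $f'$ composes $\Psi_{f,f'}$ with multiplication by $u^{\pm1}$.

The next lemma is a version of the factorization formula of \cite{rvz}. Throughout, $z$ and $\tau$ are related by
$$ \tau=\tau_1\frac{1+z}{1-z},\qquad\tau_1=\frac{i}{4x_0}\in K. $$

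\begin{lem}\label{lem:product}
For $r\ge0$ and $|z|<1$,
$$ \sum_{j=0}^\infty\sqrt{\frac{(j+r)!}{j!}}\,a_f(j)\overline{a_{f'}(j+r)}\,z^j=\frac{(i\sqrt{\pi/x_0})^r}{(1-z)^{r+1}}\sum_{\lambda\in K}\Psi_{f,f'}(\lambda)\lambda^re(|\lambda|^2\tau). $$
\end{lem}

\begin{proof}
Write $a_f(j)\overline{a_{f'}(j+r)}$ as a sum over pairs $(x-\alpha/2,x+\alpha/2)\in\Q^2$, and apply Poisson summation in $x$. The result is
$$ \sum_{\alpha,\beta\in\Q}\Psi_{f,f'}(\alpha,\beta)\int_\R h_j(x-\alpha/2)h_{j+r}(x+\alpha/2)e(\beta x)\,dx. $$
By \cite[Sec.~1.9]{folland}, the integral equals $\sqrt{j!/(j+r)!}\,w^rL_j^{(r)}(|w|^2)e^{-|w|^2/2}$, where $w=i\sqrt{\pi/x_0}\,\lambda$ and $L_j^{(r)}$ is the Laguerre polynomial. Now use $\sum_jL_j^{(r)}(y)z^j=(1-z)^{-r-1}e^{-yz/(1-z)}$.
\end{proof}

The sum over $\lambda$ is a Hecke theta series. It is a holomorphic modular form of weight $r+1$, and a cusp form if $r\ge1$. Applying the lemma to the pair $(\omega(t)f,f)$ with $r=0$, we also obtain
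\begin{equation}\label{eq:radial}
\lim_{v\uparrow1}\,(1-v)\sum_{j=0}^\infty|a_f(j)|^2(vt)^j=\langle\omega(t)f,f\rangle\qquad(t\in K^1).
\end{equation}

\section{Proof of Theorems~\ref{thm:d} and~\ref{thm:main} assuming two propositions}\label{sec:deduction}

A \emph{weight} is a real sequence of the form $W(j)=\sum_{t\in K^1}w_tt^j$, where the sum is finite. We call it \emph{$Q$-short} if $\sum|w_t|\le Q$ and every $t$ that occurs has denominator at most $Q$. Here the denominator of $t$ is the least positive integer whose product with $t$ is integral. Put
$$ \varphi_W=\sum_tw_t\,\omega(t)\varphi,\qquad b(j)=a_{\varphi_W}(j)=W(j)a(j),\qquad\gamma_W(t)=\langle\omega(t)\varphi_W,\varphi_W\rangle. $$
Let $K^1_N$ be the set of $t\in K^1$ that are units above every prime $p>N$. We use the notation
$$ \Av_Mu=(1-e^{-1/M})\sum_{j=0}^\infty u(j)e^{-j/M},\qquad J_H(z)=\frac1H\sum_{n=0}^{H-1}z^{2\ell n}, $$
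$$ \Sigma_k(j)=\frac1H\sum_{n=0}^{H-1}|b(j+2\ell n)|^k. $$
We also view $\Av_M$ as a probability measure on the nonnegative integers.

The first proposition bounds moments of $b$ in terms of $\gamma_W$.

\begin{prop}[Moments]\label{prop:moments}
There is an absolute constant $\delta\in(0,1/10)$ with the following property. Let $S\ge1$, and for each large $N$ let $W=W_N$ be an $N^\delta$-short weight with $\sum_{t\in K_N^1}|\gamma_W(t)|^2\le S$. Then the following hold as $N\to\infty$, with implied constants independent of $S$, $\kappa$ and $H$.
\begin{enumerate}
\item[(i)] $\Av_Nb^2=\gamma_W(1)+o(1)$.
\item[(ii)] $\limsup\Av_{\kappa N}b^4\ll S$ for each fixed $\kappa>0$.
\item[(iii)] $\Av_N\Sigma_2^2\le\sum_{t\in K_N^1}|J_H(t)|^2|\gamma_W(t)|^2+O(S/H)+o(1)$ for each fixed $H$.
\item[(iv)] For fixed $0\le r_1\le r_2\le r_3\le r_4$, we have $\Av_N\prod_{i=1}^4b(j+r_i)=o(1)$, unless $r_1=r_2$ and $r_3=r_4$.
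\end{enumerate}
\end{prop}

For fixed $j$ we have $b(j)\ll N^\delta$. Hence, by (ii), a fixed shift of $j$ changes the averages in the proposition by only $o(1)$.

The second proposition supplies the mollifier. Put $c_0=\|\varphi\|^2/[A:K^1]$.

\begin{prop}[The mollifier]\label{prop:weight}
Let $B\ge1$ be an integer. For each large $N$ there is an $N^\delta$-short weight $W\ge0$ such that
\begin{gather}
\sum_{t\in K_N^1}|\gamma_W(t)|^2\ll_B1,\qquad\gamma_W(1)=c_0+O(2^{-B})+o(1),\label{eq:w1}\\
\limsup_{H\to\infty}\,\limsup_{N\to\infty}\sum_{t\in K_N^1\setminus\mu}|J_H(t)|^2|\gamma_W(t)|^2\ll2^{-B}.\label{eq:w2}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B$ large and $W$ as in Proposition~\ref{prop:weight}. Let $H$ be large in terms of $B$. In what follows, the \emph{measure} of a set, which may depend on $N$, means the upper limit of its $\Av_N$-measure as $N\to\infty$.

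Let $m(j)$ equal $|\mu|\gamma_W(1)$ if $j\equiv j_0\pmod{|\mu|}$, and $0$ otherwise. The function $\Sigma_2$ is supported on the same residue class. By Proposition~\ref{prop:moments}(i), both $\Av_N(m\Sigma_2)$ and $\Av_Nm^2$ equal $|\mu|\gamma_W(1)^2+o(1)$. By \eqref{eq:eigen}, the terms $t\in\mu$ in Proposition~\ref{prop:moments}(iii) add up to $|\mu|\gamma_W(1)^2$ as well. So \eqref{eq:w2} gives
$$ \limsup_{N\to\infty}\Av_N(\Sigma_2-m)^2\ll2^{-B}. $$
On the progression $j\equiv j_0\pmod{2\ell}$ we have $m(j)\ge3c_0/2$. Hence $\Sigma_2(j)\ge c_0$ on this progression, outside a set of measure $O(2^{-B})$. By Proposition~\ref{prop:moments}(ii) and Markov's inequality, $\Sigma_4(j)\ll_B1$ outside a set of measure $O(2^{-B})$. Call an element of the progression \emph{good} if it lies in neither exceptional set. H\"older's inequality $\Sigma_2^3\le\Sigma_1^2\Sigma_4$ shows that
\begin{equation}\label{eq:good}
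\Sigma_1(j)\gg_B1\qquad\text{for good }j.
\end{equation}

Now let $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_{H-1})\in\{-1,0,1\}^H$. Expand the fourth power below and use parts (ii) and (iv) of Proposition~\ref{prop:moments}. Only the $O(H^2)$ quadruples of indices that are equal in pairs survive, so
\begin{equation}\label{eq:fourth}
\limsup_{N\to\infty}\Av_N\Big(\sum_{n=0}^{H-1}\varepsilon_nb(j+2\ell n)\Big)^4\ll_BH^2.
\end{equation}
Say that $j$ \emph{fits} $\varepsilon$ if $\varepsilon_na(j+2\ell n)=|a(j+2\ell n)|$ for all $0\le n<H$. Since $W\ge0$, the sum in \eqref{eq:fourth} then equals $H\Sigma_1(j)$. By \eqref{eq:good} and \eqref{eq:fourth},
\begin{equation}\label{eq:fit}
\text{the good $j$ that fit $\varepsilon$ have measure }O_B(H^{-2}).
\end{equation}

A block that does not contain both signs fits one of $\pm(1,\ldots,1)$. The starting points of such blocks therefore have measure $O(2^{-B})+O_B(H^{-2})$. The upper density of a set is at most $e$ times its measure. Letting $H\to\infty$ and then $B\to\infty$ proves (b).

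By (b), there is an $H$ such that, for large $N$, at least $N/2$ of the blocks of length $H$ in $[0,N]$ contain both signs. A given term, or a given sign change, lies in at most $H$ blocks. This proves (a).

For (c), fix $B$ so large that the good $j$ have measure at least $1/(4\ell)$. Each $j$ fits its own sign word. A word that occurs with density zero accounts for a set of measure zero. By \eqref{eq:fit}, there must be $\gg H^2$ other words.
\end{proof}

Theorem~\ref{thm:d} follows on taking $\varphi=1$, $\nu=0$ and $x_0=1$, since by \eqref{eq:romik} we then have $\sgn d(n)=\sgn c(2n)\ne0$.

\section{Proof of Proposition~\ref{prop:moments}}\label{sec:moments}

\subsection{Two lemmas on the modular group}

Let $\Gamma(q)$ be the principal congruence subgroup, and let $k_\alpha\in\operatorname{SO}(2)$ be the rotation that acts by $z\mapsto e^{2i\alpha}z$ in the disk centered at $i$. Put $g_X=\operatorname{diag}(X^{1/2},X^{-1/2})$. All means and $L^2$ norms in this section are taken with respect to invariant probability measures.

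\begin{lem}[Equidistribution of large circles]\label{lem:circles}
There are absolute constants $C_1,\eta>0$ with the following property. Fix $g\in\SL_2(\R)$ and a smooth $2\pi$-periodic function $\beta$. Let $F$ be a function on $\Gamma(q)\backslash\SL_2(\R)$ that is bounded by $1$ and $1$-Lipschitz for a fixed left-invariant metric. Then, for $X\ge1$,
$$ \int_0^{2\pi}F(gk_\alpha g_X)\beta(\alpha)\,d\alpha=\int F\cdot\int_0^{2\pi}\beta(\alpha)\,d\alpha+O_{g,\beta}(q^{C_1}X^{-\eta}). $$
\end{lem}

\begin{proof}
This is the usual thickening argument \cite{em}. Smooth $F$ at scale $\epsilon$, which changes it by $O(\epsilon)$. If $u$ is upper triangular and within $\epsilon$ of the identity, then $g_X^{-1}ug_X$ is within $O(\epsilon)$ of the identity. So we may replace $k_\alpha$ by $k_\alpha u$ and average smoothly over such $u$, again with error $O(\epsilon)$. The integral is now a matrix coefficient of $g_X$ between two vectors of $L^2(\Gamma(q)\backslash\SL_2(\R))$ whose Sobolev norms are $(q/\epsilon)^{O(1)}$. By Selberg's bound $\lambda_1\ge3/16$ \cite{selberg65}, it equals the stated main term up to $O((q/\epsilon)^{O(1)}X^{-\eta'})$, with $\eta'>0$ absolute. Take $\epsilon$ to be a small negative power of $X$.
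\end{proof}

Let $\chi_K$ be the quadratic character attached to $K$. Consider the representation of $\SL_2(\A)$ induced from $\chi_K|\cdot|^s$, normalized so that the unitary axis is $\re s=0$. Let $f$ be a function on $\SL_2(\widehat\Z)$ in the compact model of its finite part, and let $E(s,f)$ be the corresponding Eisenstein series of weight one. We write $E^Y$ for the truncation of $E$ at height $Y$.

\begin{lem}\label{lem:eis}
Let $Y\ge2$, and let $f$ be a sum of vectors each of which factors through $\SL_2(\Z/q\Z)$ for some $q\le Y$. Then $\|E^{2Y}(0,f)\|^2\ll\|f\|^2\log Y$.
\end{lem}

\begin{proof}
Let $\mathcal M(s)$ be the intertwining operator. It is unitary for $\re s=0$, and $\mathcal M(0)$ is self-adjoint. The Maass--Selberg relation \cite[Sec.~4]{arthur}, in the limit $s\to0$, gives
$$ \|E^{2Y}(0,f)\|^2\ll\|f\|^2\log Y+\|f\|\,\|\mathcal M'(0)f\|. $$
We bound $\mathcal M'(0)$ as in \cite[Sec.~5]{flm}. Write $\mathcal M(s)=m(s)\bigotimes_pR_p(s)$. Here $m(s)$ is a scalar that depends only on $K$, and the normalized local operator $R_p(s)$ is unitary on the axis. At primes unramified in $K$, it fixes the spherical vector. It is a constant multiple of the local intertwining integral times $L_p(s+1,\chi_K)/L_p(s,\chi_K)$.

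Consider vectors of level $p^v$. The part $|x|_p=p^n$ of the intertwining integral is $p^{-ns}$ times an operator independent of $s$. For $n>v$ these parts form a geometric series, which vanishes if $\chi_K$ is ramified at $p$, and whose denominator is otherwise cancelled by $L_p(s,\chi_K)^{-1}$. So on these vectors $R_p(s)/L_p(s+1,\chi_K)$ is a polynomial in $p^{-s}$ of degree at most $v+1$, and its norm on the axis is at most $2$. Bernstein's inequality gives $\|R_p'(0)\|\ll(v+1)\log p$.

Summing over the primes that divide $q$ or ramify in $K$, we find that $\|\mathcal M'(0)\|\ll\log2q$ on vectors of level $q$. Finally, $f$ is a sum of isotypic components for $\SL_2(\widehat\Z)$, each of level at most $Y$. These components are orthogonal, and $\mathcal M'(0)$ preserves each isotypic space. Hence $\|\mathcal M'(0)f\|\ll\|f\|\log Y$.
\end{proof}

\subsection{Levels}

Put $Q=N^\delta$. The exponent in $Q^{O(1)}$ will always be absolute. We take $\delta$ so small that all the errors of the form $Q^{O(1)}N^{-\eta}$ or $Q^{O(1)}N^{-1/7}$ below tend to $0$.

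Let $G_r(z)$ be the power series in Lemma~\ref{lem:product} for $f=f'=\varphi_W$, and let $\Theta_r(\tau)$ be the corresponding sum over $\lambda$. The vector $\varphi$ is fixed by the Heisenberg operators attached to some lattice in $K$, and $\omega(t)$ multiplies that lattice by $t^{\pm1}$. So if $t$ and $t'$ have denominators at most $Q$, then $\Psi_{\omega(t)\varphi,\omega(t')\varphi}$ is supported on $q^{-1}\widehat\Z^2$ and invariant under $q\widehat\Z^2$, for some $q=Q^{O(1)}$. It is bounded by $\|\varphi\|^2$.

Thus $\Theta_r$ is a linear combination of theta series of level $Q^{O(1)}$, with coefficients of total modulus at most $Q^2$. We call these series the \emph{pieces} of $\Theta_r$. The level of $\Theta_r$ itself may be enormous, so we shall always expand into pieces before we apply an estimate that depends on the level. Each $\SL_2(\Z)$-translate of a piece is a theta series of the same shape, whose coefficient function is bounded by $Q^{O(1)}$. All of this remains true if $\varphi$ is replaced by $\omega(u)\varphi$, with $u$ in a fixed finite set.

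Fix $Y=Q^{O(1)}$ with $Y\ge Q$ such that all pieces have level at most $Y^{1/2}$. Above height $Y$ in any cusp, $\Theta_0$ then differs from its constant term by $O(N^{-10})$.

At $z=e^{-1/N}$ we have $\Av_Nb^2=\Theta_0(\tau)$ and $\im\tau\asymp N$. The constant term of $\Theta_0$ at $\infty$ is $\gamma_W(1)$. This proves (i).

\subsection{The fourth moment}

Let $u$ run over representatives of $A/K^1$, one of them being $1$, and put
$$ b^*(j)=\frac1{[A:K^1]}\sum_u|a_{\omega(u)\varphi_W}(j)|^2. $$
Then $b(j)^2\ll b^*(j)$. Let $G(z)$ be either $\sum b(j)^2z^j$ or $\sum b^*(j)z^j$. In both cases $\Theta(\tau)=(1-z)G(z)$ is a modular form of weight one. Define
$$ F(z)=(1-|z|^2)|G(z)|^2=\frac{\im\tau}{\im\tau_1}|\Theta(\tau)|^2. $$
By Parseval's identity, the mean of $F$ on the circle $|z|^2=e^{-1/M}$ is $\Av_Mb^4$ in the first case and $\Av_M(b^*)^2$ in the second. We take $M=\kappa N$. The circle has hyperbolic radius $\log M+O(1)$.

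\medskip\noindent\emph{The cusps.}
Let $c,d$ be coprime integers. The cusp $\tau=-d/c$ is the point $z=t=(d+c\tau_1)/(d-c\tau_1)$, and by Hilbert's Theorem~90 this is a bijection between the cusps and $K^1$. Put $\Delta(t)=|d+c\tau_1|^2$. Since
$$ c\tau+d=(d+c\tau_1)\frac{1-\bar tz}{1-z}, $$
the height function at this cusp is
$$ y_t=\frac{\im\tau}{|c\tau+d|^2}=\frac{\im\tau_1}{\Delta(t)}\cdot\frac{1-|z|^2}{|1-\bar tz|^2}. $$
The constant term $\Theta^\circ(c,d)$ of $\Theta$ at the cusp is the limit of $(c\tau+d)\Theta(\tau)$ as $y_t\to\infty$. By \eqref{eq:radial} and the commutativity of $T$, in both cases it equals
\begin{equation}\label{eq:constant}
\Theta^\circ(c,d)=(d+c\tau_1)\gamma_W(t).
\end{equation}
Hence, in the horoball $\mathcal H_t=\{y_t>Y\}$,
\begin{equation}\label{eq:horoball}
F(z)=\big|\gamma_W(t)+O(N^{-10})\big|^2\,\frac{1-|z|^2}{|1-\bar tz|^2}.
\end{equation}
The last factor is the Poisson kernel, whose mean on our circle is $1$.

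The horoball $\mathcal H_t$ meets the circle only if $\Delta(t)\ll M/Y$. For large $N$ there are $O(N)$ such $t$, and they all lie in $K^1_N$. So the horoballs contribute at most $S+o(1)$ to the mean of $F$ on the circle.

\medskip\noindent\emph{The complement of the cusps.}
Let $F^\flat$ be $F$ multiplied by a fixed smooth function of $Y^{-1}\max_ty_t$, which takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. When $F^\flat$ is expanded into products of pieces, each term has level, supremum and Lipschitz constant $Q^{O(1)}$. So Lemma~\ref{lem:circles} applies to each term, and the mean of $F^\flat$ on the circle is $\int F^\flat+o(1)$.

Now take $G=\sum b^*(j)z^j$. Then $\Theta$ is the average of a binary theta series over $T(\Q)\backslash T(\A_f)$. By the Siegel--Weil formula for a definite binary space \cite[Theorem~2.1]{by}, this average is a fixed multiple of $E(0,f)$. The section $f$ is given by the constant terms of the theta series at the cusps. Thus $\|f\|^2$ is the mean $\|\Theta^\circ\|^2$ of $|\Theta^\circ(c,d)|^2$ over the primitive vectors of $\widehat\Z^2$. Lemma~\ref{lem:eis} gives
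$$ \int F^\flat\ll\|\Theta^\circ\|^2\log N. $$
The function $|\Theta^\circ|^2$ is a linear combination of functions of period $Q^{O(1)}$. Primitive vectors with $\Delta\le X$ are equidistributed among the primitive residue classes to any modulus, with error $O(X^{1/2}\log X)$ in each class. By partial summation and \eqref{eq:constant}, there is a constant $C_2=C_2(x_0)>0$ such that
$$ C_2\|\Theta^\circ\|^2\log N+O(Q^{O(1)}N^{-1/7})=\sum_{N^{1/3}<\Delta(t)\le N^{2/3}}|\gamma_W(t)|^2\le S. $$
So $\int F^\flat\ll S$. Adding the contribution of the horoballs, we get $\limsup\Av_M(b^*)^2\ll S$. This proves (ii).

\medskip\noindent\emph{Block averages.}
Next take $G=\sum b(j)^2z^j$ and $M=N$. Since $F^\flat\le F$, Lemma~\ref{lem:circles} and (ii) give $\int F^\flat\ll S$ in this case too. By Parseval's identity, the mean of $|J_H|^2F$ on the circle is $\Av_N\Sigma_2^2+o(1)$.

Apply Lemma~\ref{lem:circles} with $\beta(\alpha)=|J_H(e^{2i\alpha})|^2$, which has mean $1/H$. It shows that $F^\flat$ contributes $O(S/H)+o(1)$. Where $\mathcal H_t$ meets the circle we have $|z-t|\ll N^{-1/2}$, so $J_H(z)=J_H(t)+o(1)$ uniformly in $t$. By \eqref{eq:horoball}, the horoballs contribute at most $\sum_{t\in K^1_N}|J_H(t)|^2|\gamma_W(t)|^2+o(1)$. This proves (iii).

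\subsection{Four-point correlations}

We may assume that $r_1=0$. Put $r=r_4$ and $r'=r_3-r_2$. The hypothesis of (iv) says exactly that $r>r'$.

Lift $\Theta_r$ in the usual way to a function $\widetilde\Theta_r$ on $\SL_2(\R)$. The product $\widetilde\Theta_r\overline{\widetilde\Theta_{r'}}$ has weight $r-r'\ne0$ under $\operatorname{SO}(2)$, so each term in its expansion into pieces has mean zero. As $r\ge1$, the pieces of $\Theta_r$ are cuspidal. Their Fourier expansions show that each term has supremum and Lipschitz constant $O_r(Q^{O(1)})$. The exponent does not depend on $r$, because $\lambda$ enters the lifted series only through expressions bounded by $(y|\lambda|^2)^{O(r)}e^{-2\pi y|\lambda|^2}\ll_re^{-\pi y|\lambda|^2}$, where $y$ is the height.

Let $g$ be diagonal with $gi=\tau_1$. At $gk_\alpha g_X$ we have $z=|z|e^{2i\alpha}$, and $\widetilde\Theta_r$ is a nonzero constant multiple of
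$$ e^{i(r+1)\alpha}(1-|z|^2)^{(r+1)/2}G_r(z). $$
Apply Lemma~\ref{lem:circles} on the circle $|z|^2=e^{-1/(\kappa N)}$, with $\beta(\alpha)=e^{i(2r_2-r+r')\alpha}$. The integral picks out the product of the $j$th coefficient of $G_r$ and the $(j+r_2)$th coefficient of $G_{r'}$. We may replace the factorial ratios by powers of $j$, since (ii) controls the error. We obtain
\begin{equation}\label{eq:corr}
\frac1N\sum_{j=0}^\infty v(j/N)\prod_{i=1}^4b(j+r_i)\longrightarrow0
\end{equation}
for $v(x)=x^{(r+r')/2}e^{-x/\kappa}$ and every fixed $\kappa>0$.

By (ii) with $\kappa=2$, the set of $v$ that satisfy \eqref{eq:corr} is closed in the norm $\sup|v(x)|e^{x/2}$. By the uniqueness theorem for Laplace transforms, the functions $x^{(r+r')/2}e^{-x/\kappa}$ with $\kappa\le1$ span a dense subspace of $e^{-x/2}C_0(0,\infty)$. So \eqref{eq:corr} holds for all continuous $v$ with compact support in $(0,\infty)$. Finally, by (ii) with $\kappa=\epsilon$ and $\kappa=2$, the ranges $j<\epsilon N$ and $j>N/\epsilon$ contribute $O(\epsilon S)$ when $v(x)=e^{-x}$. This proves (iv), and with it Proposition~\ref{prop:moments}. \qed

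\section{Proof of Proposition~\ref{prop:weight}}\label{sec:weight}

\subsection{A probabilistic model}

Let $\chi$ be a Haar-random character of $A$. The variables $X_p=\bar u_p\chi(\varpi_p)$, $p\in\PP$, are independent and uniform on the unit circle. In this section $p$ always belongs to $\PP$, and $\|\cdot\|_r$ is the $L^r$ norm on this probability space, with $r\ge1$ fixed but arbitrary. For a finite set $I$ of primes, put
$$ \Lambda_I(\chi)=\prod_{p\in I}\frac{1-1/p}{|1-X_p/\sqrt p|^2}=\prod_{p\in I}\sum_{n\in\Z}p^{-|n|/2}X_p^n. $$
We write $\Lambda_x$ when $I$ consists of all $p\le x$.

Let $\CC$ be the group of characters of $A$ that are trivial on $K^1$, so that $|\CC|=[A:K^1]$. Fix a character $\chi_1$ of $A$ with $\chi_1(t)=t$ for $t\in K^1$. A nontrivial character $\xi=\psi\chi_1^n$, with $\psi\in\CC$ and $n\in\Z$, extends to a character of $T(\Q)\backslash T(\A)$. Composing it with $x\mapsto x/\bar x$ gives a nontrivial Hecke character of $K$ that is trivial on the ideles of $\Q$. Its values at the two primes above $p$ are $\xi(\varpi_p)^{\pm1}$. By the prime number theorem for Hecke characters \cite[Ch.~5]{ik},
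\begin{equation}\label{eq:hecke}
\sum_p\frac{\re\xi(\varpi_p)}{p}\quad\text{converges}.
\end{equation}

Let $W(\chi)$ be a nonnegative polynomial in the $X_p^{\pm1}$, $p\le N$, that is invariant under $\chi\mapsto\chi\psi$ for all $\psi\in\CC$. Then $W(\chi)=\sum w_t\chi(t)$ with $t\in K^1\cap A'$, and $W(j):=W(\chi_1^j)$ is a nonnegative weight. The monomial $\prod X_p^{n_p}$ corresponds to an element $t$ of denominator $\prod p^{|n_p|}$, which we call the \emph{height} of the monomial. Put $\rho=\Lambda_NW^2$. Expanding $\gamma_W$ and using \eqref{eq:gamma}, we get
\begin{equation}\label{eq:model}
\gamma_W(t_0t')=\gamma(t_0)\,\widehat\rho(t'),\qquad\widehat\rho(t')=\E\big[\rho(\chi)\chi(t')\big],
\end{equation}
for $t_0\in A_0$ and for $t'\in A'$ supported on the primes up to $N$.

We would like $W$ to be close to $\Lambda_N^{-1/2}$, but that function is not invariant under $\CC$. We therefore build a polynomial $R$ close to $\Lambda_y^{-1/4}$, and a polynomial $D$ that selects the dominant member of each coset of $\CC$. The parameters are
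$$ y=N^{\delta/(20B)},\qquad L=\log\log N,\qquad y_*=y^{1/L^7}. $$

\subsection{The polynomial $R$}

For $i\ge0$, let $I_i$ be the set of $p$ with $y^{e^{-i-1}}<p\le y^{e^{-i}}$. Then $\sum_{p\in I_i}1/p\ll1$. For $|z|\le2$, put
$$ F_i(z)=\prod_{p\in I_i}\left(\frac{(1-zX_p/\sqrt p)(1-z\overline{X}_p/\sqrt p)}{1-1/p}\right)^{1/4}. $$
This is analytic in $z$ because $p\ge5$. It is real for real $z$, and $F_i(1)=\Lambda_{I_i}^{-1/4}$. By independence, $\|F_i(z)^{\pm1}\|_r\ll_r1$.

Let $R_i$ be the sum of the Taylor coefficients of $F_i$ of degree at most $i+B$. Cauchy's formula on $|z|=2$ gives $\|R_i-F_i(1)\|_r\ll_r2^{-i-B}$. By H\"older's inequality, $\|\Lambda_{I_i}R_i^4-1\|_r\ll_r2^{-i-B}$. Put $R=\prod_iR_i$ and $V=\Lambda_yR^4$. The blocks are independent, so
\begin{equation}\label{eq:V}
\|V-1\|_r\le\prod_i\big(1+O_r(2^{-i-B})\big)-1\ll_r2^{-B}.
\end{equation}
The monomials of $R$ have height at most $y^{\sum_i(i+B)e^{-i}}\le y^{3B}$.

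\subsection{The polynomial $D$}

Put $P(\chi)=\sum_{p\le y_*}2\re X_p/\sqrt p$. By \eqref{eq:hecke}, for $\xi,\xi'$ in the group generated by $\CC$ and $\chi_1$,
$$ \E\big[P(\chi\xi)P(\chi\xi')\big]=\sum_{p\le y_*}\frac{2\re(\xi\bar\xi')(\varpi_p)}{p}=\big(\mathbf 1_{\xi=\xi'}+o(1)\big)L. $$
By Lindeberg's central limit theorem, any fixed finite collection of the variables $P(\chi\xi)/\sqrt L$ converges in law to independent standard Gaussians. Let $\mathbf 1_*(\chi)$ be the indicator of the event that $P(\chi)>P(\chi\psi)$ for all $\psi\in\CC\setminus\{1\}$. For each fixed $n\ne0$, the cosets $\CC$ and $\chi_1^n\CC$ are disjoint. Hence
\begin{equation}\label{eq:dominance}
\E\,\mathbf 1_*\to|\CC|^{-1},\qquad\E\big[\mathbf 1_*(\chi)\mathbf 1_*(\chi\chi_1^n)\big]\to|\CC|^{-2}.
\end{equation}

We now approximate $\mathbf 1_*$ by a polynomial. Let $k=\lceil L^2\rceil$, and let
$$ g(x)=\int_{-\infty}^{x-L^{1/4}-3}\Big(\frac{\sin u}{u}\Big)^{2k}du\bigg/\int_{-\infty}^\infty\Big(\frac{\sin u}{u}\Big)^{2k}du. $$
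Then $0\le g\le1$, and for large $N$,
$$ g(x)\le e^{-L^2}\quad(x\le L^{1/4}),\qquad g(x)\ge1-e^{-L^2}\quad(x\ge L^{1/4}+6). $$
The function $g$ is entire of exponential type $2k$, so Bernstein's inequality gives $|g^{(n)}|\le(2k)^n$ on $\R$.

Let $\widetilde g$ be the Taylor polynomial of $g$ at $0$ of degree $n-1$, where $n=\lceil L^6\rceil$. For $x=P(\chi)-P(\chi\psi)$, Hoeffding's inequality gives $\|x\|_{rn}\ll\sqrt{rnL}$. Therefore
$$ \|g(x)-\widetilde g(x)\|_r\le\frac{(2k\|x\|_{rn})^n}{n!}\le\big(O_r(L^{-1/2})\big)^n\ll_re^{-L^6}. $$
Define
$$ D(\chi)=\prod_{\psi\in\CC\setminus\{1\}}\widetilde g\big(P(\chi)-P(\chi\psi)\big), $$
and let $D_0$ be the same product with $g$ in place of $\widetilde g$. Then
\begin{equation}\label{eq:D}
\|D-D_0\|_r\ll_re^{-L^6},\qquad\|D_0-\mathbf 1_*\|_r\to0.
\end{equation}
The second statement follows from the central limit theorem, because $L^{1/4}=o(\sqrt L)$. For large $N$, the monomials of $D$ have height at most $y_*^{n|\CC|}\le y$.

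\subsection{The weight}

We take
$$ W(\chi)=\sum_{\psi\in\CC}R(\chi\psi)^2D(\chi\psi)^2. $$
This is nonnegative and invariant under $\CC$. Its monomials have height at most $y^{8B}$, so there are at most $y^{16B}$ of them. Each coefficient is bounded by $\E W\le e^{O(L)}$. Hence $W$ is $N^\delta$-short for large $N$.

\begin{lem}\label{lem:flat}
We have $\|\Lambda_yW^2-\mathbf 1_*\|_2\ll2^{-B}+o(1)$.
\end{lem}

\begin{proof}
The term $\psi=1$ of $\Lambda_y^{1/2}W$ is $V^{1/2}D^2$. By \eqref{eq:V} and \eqref{eq:D}, its square is within $O(2^{-B})+o(1)$ of $\mathbf 1_*$ in $L^2$. So it is enough to show that each term with $\psi\ne1$ tends to $0$ in $L^4$. Such a term is
$$ V(\chi\psi)^{1/2}\left(\frac{\Lambda_y(\chi)}{\Lambda_y(\chi\psi)}\right)^{1/2}D(\chi\psi)^2. $$
Put $x=P(\chi\psi)-P(\chi)$, and write $\Lambda_y(\chi)/\Lambda_y(\chi\psi)=e^{-x}Z$. We have $\|e^{-x}\|_r\le e^{O_r(L)}$.

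The primes $p\le y_*$ contribute to $\log Z$ a sum of independent mean-zero terms of size $O(1/p)$, together with $O(1)$. Each prime $y_*<p\le y$ contributes a factor $1+O_r(1/p)$ to $\E Z^r$, and these primes satisfy $\sum1/p\ll\log L$. Hence $\|Z\|_r\le L^{O_r(1)}$.

By \eqref{eq:D} and H\"older's inequality, we may replace $D$ by $D_0$. Now $D_0(\chi\psi)\le g(x)$, and
$$ e^{-x/2}g(x)^2\le e^{-L^{1/4}/2}+e^{-L^2}e^{-x/2}. $$
So the $L^4$ norm of the term is at most $L^{O(1)}e^{-L^{1/4}/2}+o(1)$, which tends to $0$.
\end{proof}

Let $I$ be the set of $p$ with $y<p\le N$. Then $\rho=\Lambda_I\cdot\Lambda_yW^2$, and the two factors depend on disjoint sets of primes. We have $\E\Lambda_I=1$ and
$$ \E\big[\Lambda_I(\chi)\Lambda_I(\chi\xi)\big]=\prod_{p\in I}\left(1+\frac{2\re\xi(\varpi_p)}{p}+O(p^{-2})\right). $$
This is $O_B(1)$ if $\xi=1$. By \eqref{eq:hecke}, it is $1+o(1)$ if $\xi=\chi_1^n$ with $n\ne0$ fixed. Combining these facts with Lemma~\ref{lem:flat} and \eqref{eq:dominance}, we find
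$$ \E\rho=|\CC|^{-1}+O(2^{-B})+o(1),\qquad\E\rho^2\ll_B1, $$
$$ \E\big[\rho(\chi)\rho(\chi\chi_1^n)\big]=|\CC|^{-2}+O(2^{-B})+o(1)\qquad(n\ne0). $$
The first two estimates give \eqref{eq:w1}, by \eqref{eq:model}, \eqref{eq:gamma} and Parseval's identity. The first and third give
\begin{equation}\label{eq:cov}
\sum_{t'\ne1}|\widehat\rho(t')|^2\chi_1(t')^n=O(2^{-B})+o(1)\qquad(n\ne0).
\end{equation}

It remains to prove \eqref{eq:w2}. Write each $t\in K^1_N\setminus\mu$ as $t_0t'$, and note that $J_H(t)=J_H(\chi_1(t_0t'))$. Consider first the terms with $t'\ne1$. By positivity we may extend the sum to all $t_0\in A_0$ and all $t'\ne1$. Expand $|J_H|^2$ as a double sum, and use \eqref{eq:cov} off the diagonal. These terms then contribute at most
$$ \sum_{t_0\in A_0}|\gamma(t_0)|^2\left(\frac{\E\rho^2}{H}+O(2^{-B})+o(1)\right), $$
which is acceptable. The terms with $t'=1$ contribute
$$ (\E\rho)^2\sum_{t\in(K^1\cap A_0)\setminus\mu}|\gamma(t)|^2|J_H(t)|^2. $$
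Here the sum does not depend on $N$. Each $t$ in it has $t^{2\ell}\ne1$, so $J_H(t)\to0$ as $H\to\infty$. By \eqref{eq:gamma} and dominated convergence, the sum tends to $0$. This proves \eqref{eq:w2} and completes the proof of Proposition~\ref{prop:weight}. \qed

\section{Open problems}\label{sec:open}

Several natural questions are beyond the reach of four moments.

\begin{enumerate}
\item Show that each sign of $d(n)$ has density $1/2$.
\item Show that all $2^H$ sign patterns of length $H$ occur in $(d(n))_{n=0}^\infty$. Even a lower bound that grows faster than $H^2$ would require a new idea.
\item Does Theorem~\ref{thm:main} hold when $x_0^2$ is irrational? The series in Lemma~\ref{lem:product} are then no longer modular.
\item Prove an analogue of Theorem~\ref{thm:main}(a) for a cusp form without complex multiplication, such as the discriminant function.
\end{enumerate}

\begin{thebibliography}{99}

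\bibitem{arthur} J. Arthur. A trace formula for reductive groups II: applications of a truncation operator. \emph{Compositio Math.} 40 (1980).

\bibitem{bh} E. Bombieri, D. A. Hejhal. On the distribution of zeros of linear combinations of Euler products. \emph{Duke Math. J.} 80 (1995).

\bibitem{by} J. H. Bruinier, T. Yang. Faltings heights of CM cycles and derivatives of $L$-functions. \emph{Invent. Math.} 177 (2009).

\bibitem{cobham} A. Cobham. Uniform tag sequences. \emph{Math. Systems Theory} 6 (1972).

\bibitem{cs} J. B. Conrey, N. C. Snaith. On the orthogonal symmetry of $L$-functions of a family of Hecke Gr\"ossencharacters. \emph{Acta Arith.} 157 (2013).

\bibitem{em} A. Eskin, C. McMullen. Mixing, counting, and equidistribution in Lie groups. \emph{Duke Math. J.} 71 (1993).

\bibitem{flm} T. Finis, E. Lapid, W. M\"uller. Limit multiplicities for principal congruence subgroups of $\mathrm{GL}(n)$ and $\mathrm{SL}(n)$. \emph{J. Inst. Math. Jussieu} 14 (2015).

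\bibitem{folland} G. B. Folland. \emph{Harmonic Analysis in Phase Space.} Princeton University Press, 1989.

\bibitem{fh} K. Ford, H. Halberstam. The Brun--Hooley sieve. \emph{J. Number Theory} 81 (2000).

\bibitem{gao} P. Gao. Non-vanishing of central values of angular Hecke $L$-functions. arXiv:2610.27493.

\bibitem{gmr} P. Guerzhoy, M. H. Mertens, L. Rolen. Periodicities for Taylor coefficients of half-integral weight modular forms. \emph{Pacific J. Math.} 307 (2020).

\bibitem{ik} H. Iwaniec, E. Kowalski. \emph{Analytic Number Theory.} American Mathematical Society, 2004.

\bibitem{ji} X. Ji. Shifted second moment of Gaussian Hecke $L$-functions $L(s,\lambda^k)$. arXiv:2608.17199.

\bibitem{km} C. Krattenthaler, T. W. M\"uller. The congruence properties of Romik's sequence of Taylor coefficients of Jacobi's theta function $\theta_3$. arXiv:2304.11471.

\bibitem{kudla} S. S. Kudla. Splitting metaplectic covers of dual reductive pairs. \emph{Israel J. Math.} 87 (1994).

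\bibitem{lr} S. Lester, M. Radziwi\l\l. Signs of Fourier coefficients of half-integral weight modular forms. \emph{Math. Ann.} 379 (2021).

\bibitem{mr} K. Matom\"aki, M. Radziwi\l\l. Sign changes of Hecke eigenvalues. \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{mcnamara} R. McNamara. Sarnak's conjecture for sequences of almost quadratic word growth. \emph{Ergodic Theory Dynam. Systems} 41 (2021).

\bibitem{or} C. O'Sullivan, M. S. Risager. Non-vanishing of Taylor coefficients and Poincar\'e series. \emph{Ramanujan J.} 30 (2013).

\bibitem{rs} M. Radziwi\l\l, K. Soundararajan. Moments and distribution of central $L$-values of quadratic twists of elliptic curves. \emph{Invent. Math.} 202 (2015).

\bibitem{reznikov} A. Reznikov. Rankin--Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms. \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem{rvz} F. Rodriguez Villegas, D. Zagier. Square roots of central values of Hecke $L$-series. In \emph{Advances in Number Theory}, Oxford University Press, 1993.

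\bibitem{romik} D. Romik. The Taylor coefficients of the Jacobi theta constant $\theta_3$. \emph{Ramanujan J.} 52 (2020), 275--290.

\bibitem{scherer} R. Scherer. Congruences modulo primes of the Romik sequence related to the Taylor expansion of the Jacobi theta constant $\theta_3$. \emph{Ramanujan J.} 54 (2021).

\bibitem{selberg42} A. Selberg. On the zeros of Riemann's zeta-function. \emph{Skr. Norske Vid. Akad. Oslo I} (1942), no.~10.

\bibitem{selberg65} A. Selberg. On the estimation of Fourier coefficients of modular forms. \emph{Proc. Sympos. Pure Math.} 8 (1965).

\bibitem{wakhare} T. Wakhare. Romik's conjecture for the Jacobi theta function. \emph{J. Number Theory} 215 (2020).

\bibitem{yang} T. Yang. Theta functions and Hecke $L$-functions. \emph{J. Reine Angew. Math.} 485 (1997).

\end{thebibliography}

\end{document}
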